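# A positive proportion of the periodic orbits determines an Anosov flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelmé, Frankel and Mann classified transitive pseudo-Anosov flows on closed 3-manifolds by the set of all free homotopy classes of their periodic orbits. We show that a positive proportion of these classes suffices. For a transitive Anosov flow the hypothesis is needed in one direction only. An example shows that this last statement fails for flows with singular orbits.

## 1. Introduction

Let $M$ be a closed connected 3-manifold and $G=\pi_1(M)$. Anosov flows count as pseudo-Anosov flows. For such a flow $\varphi$, let $\mathcal P(\varphi)$ be the set of $g\in G$ such that $g$ or $g^{-1}$ is freely homotopic to a periodic orbit, possibly traversed several times. Two flows are *isotopically equivalent* if a homeomorphism isotopic to the identity matches their unoriented orbits.

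### Known results

**Theorem (Barthelmé–Frankel–Mann [BFM]).** *Let $\varphi,\psi$ be pseudo-Anosov flows on $M$, one of them transitive, with $\mathcal P(\varphi)=\mathcal P(\psi)$. If one orbit space has no tree of scalloped regions (for example, if $M$ is hyperbolic), the flows are isotopically equivalent. In general they are so provided the signs of these trees agree.*

The $\mathbb R$-covered case is due to Barthelmé–Mann [BM24]. Barthelmé–Fenley–Mann [BFeM] classified the exceptional flows that have equal data. Barthelmé–Paulet [BP] gave a criterion for equality of the data in terms of a torus decomposition. Barthelmé–Mann–Paulet–Zalloum [BMPZ] proved that $\mathcal P(\psi)$ is negligible in word balls of $G$ when $\psi$ is not $\mathbb R$-covered.

The only one-sided result I know is due to Fenley–Potrie [FP, Prop. 7.2]. It says that $\mathcal P(\varphi)\subset\mathcal P(\psi)$ suffices for flows on hyperbolic manifolds with no freely homotopic periodic orbits.

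### New results

For a conjugation-invariant set $\mathcal E\subset G$, put
$$\bar d_\varphi(\mathcal E)=\limsup_{T\to\infty}\frac{\#\{\gamma:|\gamma|\le T,\ [\gamma]\in\mathcal E\}}{\#\{\gamma:|\gamma|\le T\}},$$
where $\gamma$ ranges over the primitive periodic orbits of $\varphi$ and $|\gamma|$ is the period. A flow whose periods are counted is assumed smooth in the usual sense [AT]. Every transitive pseudo-Anosov flow is orbit equivalent to a smooth one, by work of Shannon and Agol–Tsang [AT].

Put $\mathcal P_+(\psi)=\mathcal P(\psi)$, with one exception: if $\psi$ is skew $\mathbb R$-covered, remove the elements that reverse the orientation of its stable leaf space. Such elements always fix a leaf, so they carry only mod 2 homological information.

**Theorem A.** *Let $\varphi$ be a transitive pseudo-Anosov flow and $\psi$ any pseudo-Anosov flow on $M$. If $\bar d_\varphi(\mathcal P_+(\psi))>0$, then $\mathcal P(\varphi)\subset\mathcal P(\psi)$ and $\psi$ is transitive.*

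Call a periodic orbit *surrounded* if, in the orbit space, it is the corner of a lozenge in each of its quadrants. Flows with Hausdorff leaf spaces have no such orbits. These include all $\mathbb R$-covered flows and all flows without perfect fits.

**Theorem B.** *Let $\varphi,\psi$ be pseudo-Anosov flows on $M$ with $\varphi$ transitive and $\mathcal P(\varphi)\subset\mathcal P(\psi)$. If $\varphi$ is Anosov, or if $\psi$ has no surrounded orbit, then $\mathcal P(\varphi)=\mathcal P(\psi)$.*

**Theorem C.** *Some graph manifold carries a transitive pseudo-Anosov flow $\varphi$ with exactly one singular orbit, and a transitive Anosov flow $\psi$, such that $\mathcal P(\varphi)\subsetneq\mathcal P(\psi)$.*

Theorems A and B, followed by [BFM], give the improved classification.

**Corollary D.** *Let $\varphi$ be transitive and $\bar d_\varphi(\mathcal P_+(\psi))>0$. Then $\mathcal P(\varphi)=\mathcal P(\psi)$, and the conclusions of the Barthelmé–Frankel–Mann theorem hold, in each of these cases:*

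1. *$\varphi$ is Anosov;*
2. *$\psi$ has no surrounded orbit;*
3. *also $\bar d_\psi(\mathcal P_+(\varphi))>0$.*

A recent preprint of Gabai–Li [GL, Thm. 1.1] shows that a closed hyperbolic 3-manifold carries finitely many pseudo-Anosov flows up to orbit equivalence; see also [BC]. By Mostow rigidity there are then finitely many sets $\mathcal P_+(\psi)$. Granting that result, which is used nowhere else, one orbit suffices.

**Corollary E.** *If $\varphi$ is an Anosov flow on a closed hyperbolic 3-manifold, a density-one set of its periodic orbits $\gamma$ has this property: every pseudo-Anosov flow $\psi$ with $[\gamma]\in\mathcal P_+(\psi)$ is isotopically equivalent to $\varphi$.*

Positive proportion cannot be weakened to full exponential growth. Let $\varphi$ be the geodesic flow of a closed oriented hyperbolic surface $\Sigma$, and let $\psi$ be its image under the fibre twist given by $0\ne\alpha\in H^1(\Sigma;\mathbb Z)$. The common classes are the geodesics with $\alpha(\gamma)=0$, and their proportion has order $T^{-1/2}$ [PS].

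**Method.** A counting argument (§3) yields an equivariant map between dense families of leaves in the two orbit spaces (§4). This gives Theorem A (§5). The map may be discontinuous, but it has one-sided limits (§6), and an analysis of its jumps gives Theorem B (§7).

Detecting intersections of leaves through products of high powers is an idea from [BFM]. Our skewering elements are a form of the loxodromics of [BMPZ]; the term comes from work of Caprace and Sageev on cube complexes. Theorem A is analogous to the positive proportion Livšic theorem of Dilsavor and Marshall Reber [DM].

## 2. Background

Let $P$ and $Q$ be the orbit spaces of $\varphi$ and $\psi$, with foliations $\mathcal F^s,\mathcal F^u$. If one flow is orbit equivalent to the suspension of an Anosov diffeomorphism, so is the other [BF13]. Both data are then the complement of the fibre subgroup. We exclude this case from now on.

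### Orbit spaces

Write $g\sim k$ if $g$ and $k$ have a common nontrivial power. A point or leaf is *periodic* if its stabilizer is nontrivial. Half-leaves at a point are taken open. A *half-plane* is a side of a regular leaf.

If each leaf in an interval $\sigma$ of stable leaves meets each leaf in an interval $\tau$ of unstable leaves, the intersections form a *product region* $\sigma\times\tau$. A compact product region is a *rectangle*. A *lozenge* is an open product region bounded by four half-leaves that issue from two corners and make two perfect fits. We call $\sigma$ its *stable range* and $\tau$ its *unstable range*.

The following standard facts are due mainly to Barbot and Fenley [Fe98, Fe99, Fe12, BF13]. See also [BFM, §§2–3], and [BM25, BBM] for treatments without transitivity. The last assertion of (F6) is in [LMT].

**(F1)** Leaf stabilizers are trivial or infinite cyclic. An element $g\neq1$ preserving a leaf fixes exactly one point on it. It expands one leaf through that point and contracts the other. The point is *positive* for $g$ if the stable leaf is expanded, and *negative* otherwise. In particular, if $x,y$ are fixed by commensurable elements and $\mathcal F^u(x)$ meets $\mathcal F^s(y)$, then $x=y$.

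Singular points are periodic. Periodic points have closed discrete $G$-orbits. Periodic leaves are dense, and for a transitive flow the $G$-orbit of every leaf is dense. A quadrilateral bounded by leaves is a rectangle.

**(F2)** If a power of $g\ne 1$ has a fixed point, so does $g$. Some power of $g$ is then *pure*: it fixes every point fixed by a power of $g$, and every half-leaf at those points. These points are the vertices of a tree $T(g)$, whose edges are the lozenges with a corner among them. Adjacent vertices have opposite signs.

**(F3)** Suppose a leaf crosses two distinct leaves invariant under a pure $g$. Between them it crosses exactly the lozenges of the path in $T(g)$ joining their fixed points. Consecutive lozenges of this path share a side. Such a path is called a *line*.

**(F4)** Modulo $G$, only finitely many leaves are non-separated from another leaf. Two non-separated leaves are invariant under a common pure element. Their fixed points have the same sign. The two leaves are separated by a leaf of the other foliation through a fixed point of the opposite sign. Two lozenges sharing a side have sides in non-separated leaves.

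An infinite family of pairwise non-separated leaves lies in a side of a unique *scalloped region* $U$, and an infinite line of lozenges lies in such a region. This is an open product region whose four sides are $\mathbb Z$-indexed families of non-separated leaves. It is a bi-infinite line of lozenges in two ways. Its stabilizer has a finite-index subgroup $\mathbb Z^2$ acting freely, properly and cocompactly on $U$.

**(F5)** No product region is bounded by a compact leaf segment and two rays of leaves.

**(F6)** The orbit space compactifies equivariantly to a closed disc, in which distinct half-leaves at a point have distinct endpoints. For a pure $g$, a leaf sharing an endpoint with a $g$-invariant leaf is $g$-invariant; this applies to perfect fits. The fixed set of $g$ on the boundary circle is the closure of the endpoints of its invariant leaves. A decreasing sequence of half-planes leaving every compact set shrinks to one ideal point. Unless the flow is skew, the action on the circle is minimal.

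**(F7)** A skew flow has orbit space $\{x<y<x+1\}$ with the coordinate foliations. Elements preserving the orientation of the leaf space $\mathbb R$ commute with $x\mapsto x+1$.

**Lemma 1.** *Let $\lambda,\mu$ be regular stable and unstable leaves, neither invariant under a power of $g$. Suppose $g^n\lambda$ meets $\mu$ for all large $n$. After replacing $g$ by a positive power, one of the following holds.*

1. *$g$ has a positive fixed point $q$, and $\lambda,\mu$ meet adjacent half-leaves at $q$. Thus $g^n\lambda\cap\mu\to\mathcal F^s(q)\cap\mu$ and $\lambda\cap g^{-n}\mu\to\lambda\cap\mathcal F^u(q)$.*
2. *$g$ has no fixed point and preserves a scalloped region $U$ met by $\lambda$ and $\mu$. The sequences $g^n\lambda$ and $g^{-n}\mu$ converge to sides of $U$.*

*Proof.* Any finitely many leaves $g^n\lambda$ cross a common translate of $\mu$. So they are linearly ordered, and after squaring $g$ the sequence is monotone. If $g^n\lambda\cap\mu$ escaped to infinity, so would $g^n\lambda\cap g^{-1}\mu$, contradicting (F5). Hence it converges to a point on some stable leaf $m$. Every $g^jm$ is also a limit of $(g^n\lambda)$.

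Suppose a pure power of $g$ preserves $m$, with fixed point $q$. Then $g^n\lambda$ eventually crosses an unstable half-leaf at $q$, at points tending to $q$. This gives (1).

Otherwise the $g^jm$ are infinitely many non-separated leaves. They lie in a side of a $g$-invariant scalloped region $U$, approached from inside by $g^n\lambda$. So $g$ translates both the stable and the unstable boundary families. Every point outside $U$ lies on or beyond a unique boundary leaf, so $g$ has no fixed point. This gives (2). ∎

### Markov partitions

A Markov partition for the transitive flow $\varphi$ [Bo, JZ, Ia] gives a $G$-invariant cover of $P$ by rectangles $R=\sigma(R)\times\tau(R)$. We may take singular points to lie only at corners. There are transitions $R\to R'$ with the following properties.

- The intervals $\sigma$ of the successors of $R$ subdivide $\sigma(R)$. The intervals $\tau$ of its predecessors subdivide $\tau(R)$.
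- Along a bi-infinite path $(R_n)$, the intervals $\sigma(R_n)$ and $\tau(R_{-n})$ shrink to single leaves as $n\to\infty$.
- The quotient graph is finite and strongly connected. Its primitive cycles code the periodic orbits bijectively, with finitely many exceptions. Only finitely many periodic orbits meet rectangle boundaries.
- The roof function is Hölder. So periods of loops are additive under concatenation up to a constant $D_0$.

Fix $R_0$. Let $S$ be the semigroup of all $w\in G$ for which there is a nontrivial directed path from $R_0$ to $wR_0$. Loops at the base vertex represent the elements of $S$. Each $w\in S$ has a positive fixed point in $R_0$, and $\mathcal F^u(x)$ meets $w\mathcal F^s(x)$ for all $x\in R_0$.

Suppose the fixed point $p_0\in R_0$ of $a\in S$ lies on no rectangle boundary. Coding a homoclinic orbit shows that
$$\mathcal F^u(p_0)\cap g\mathcal F^s(p_0)\ne\emptyset\quad\Longrightarrow\quad a^nga^n\in S\ \text{ for large }n.\tag{2.1}$$
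The translates of these two leaves are dense, so any two are joined by a finite chain of crossing translates. Hence (2.1) implies that **$S$ generates $G$ as a group**.

Let $\eta$ be the entropy. We use the following consequences of thermodynamic formalism [PP]. The number of periodic orbits of period at most $T$ is $\asymp e^{\eta T}/T$. The number of based loops of period at most $T$ is $O(e^{\eta T})$. The measure of maximal entropy is Gibbs, and almost all periodic orbits equidistribute to it. So there is $c>0$ with this property:

**(2.2)** For each fixed loop $B$, all but a vanishing proportion of the orbits of period at most $T$ contain at least $cTe^{-\eta|B|}$ occurrences of $B$.

## 3. Counting

**Lemma 2.** *Let $\mathcal E\subset G$ be conjugation-invariant and let $D>0$. Suppose that for every $\delta>0$ there are based loops $B_1,\dots,B_J$, with periods within $D$ of each other, such that for every $w\in G$ at most $\delta J$ of the $B_jw$ lie in $\mathcal E$. Then $\bar d_\varphi(\mathcal E)=0$.*

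*Proof.* Let $L=\min|B_j|$. Let $n(T)$ count the orbits in $\mathcal E$ of period at most $T$ that satisfy (2.2) for every $B_j$. Each occurrence of $B_j$ writes such an orbit as a loop $B_jw$ with $|w|\le T-L+D_0$. Counting the pairs $(j,w)$ gives
$$n(T)\,J\,cTe^{-\eta(L+D)}\le \delta J\cdot Ce^{\eta(T-L+D_0)}.$$
Thus $\bar d_\varphi(\mathcal E)\le C'\delta$, with $C'$ independent of $\delta$. ∎

Say that $g$ *skewers* if there is a half-plane $H\subset Q$ such that $g\overline H\subset H$ and no leaf meets both $\partial H$ and $g\partial H$. The leaves $g^n\partial H$ then cannot accumulate in $Q$. So $\bigcap_n g^nH=\emptyset$ and $\bigcup_n g^nH=Q$, and therefore $g\notin\mathcal P(\psi)$.

Call an element *simple* if it is pure on $Q$ and all its invariant leaves in $Q$ are regular and separated from every other leaf. Consider the condition:

$(*)$ No element of $S$ skewers, and $S$ contains a simple element $a$ whose fixed point $p_0\in R_0$ lies on no rectangle boundary.

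**Proposition 3.** *Condition $(*)$ holds if $\bar d_\varphi(\mathcal P_+(\psi))>0$ or if $\mathcal P(\varphi)\subset\mathcal P(\psi)$.*

*Proof.* **Existence of $a$.** By (F4), the elements of $\mathcal P(\psi)$ with no simple power form finitely many classes up to conjugacy and $\sim$. The $\varphi$-orbits in one such class have density zero, for the following reasons.

- If $\varphi$ is skew, they grow at most linearly in $T$. This is [BaF, Thm. A], applied in the cover that orients the foliations.
- Otherwise corners of lozenges are nowhere dense in $P$ [BFM, §2]. By (F2), a class with more than one orbit consists of corners. Its orbits therefore avoid a fixed loop, and (2.2) applies.

Under either hypothesis $\bar d_\varphi(\mathcal P(\psi))>0$. Almost every orbit visits $R_0$ and avoids the boundaries, so $a$ exists.

**Absence of skewering elements.** This is clear under the second hypothesis. So suppose $s\in S$ skewers $H$. We show that $\bar d_\varphi(\mathcal P_+(\psi))=0$.

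Suppose first that $\psi$ is skew. On the subgroup $G_+$ preserving the orientation of the leaf space, the translation number $\mathrm{rot}$ is a homogeneous quasimorphism of defect at most $1$. It vanishes on $\mathcal P_+(\psi)$. Since $s$ fixes no leaf, $s\in G_+$ and $\mathrm{rot}(s)\neq0$.

Choose $N$ with $N|\mathrm{rot}(s)|>4$. Put $B_j=s^{jN}a^{2n_j}$ for $j\le J$, choosing the $n_j$ so that the periods agree up to a constant independent of $J$. For $w\in G_+$,
$$|\mathrm{rot}(B_jw)-jN\,\mathrm{rot}(s)-\mathrm{rot}(w)|\le2.$$
So at most one $B_jw$ lies in $\mathcal P_+(\psi)$. For $w\notin G_+$ none does. Lemma 2 applies.

Suppose now that $\psi$ is not skew. Put $H_n=s^nH$. By (F6), $H_n$ and $Q\setminus H_{-n}$ shrink to ideal points $s^+$ and $s^-$. The sets $Ss^+$ and $S^{-1}s^-$ are infinite, because a finite one would be invariant under $\langle S\rangle=G$.

Given $J$, choose $c_i,d_j\in S$ for $i,j\le J$, with the points $c_is^+$ distinct and the points $d_j^{-1}s^-$ distinct. For large $m$, each of the families
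$$c_i\overline{H_m},\qquad d_j^{-1}(Q\setminus H_{-m})$$
has pairwise disjoint closed ideal arcs. Put $B_{ij}=c_is^{N_{ij}}d_j$. Choose $N_{ij}>2m$ so that the periods agree up to a constant independent of $J$.

If $wc_i\overline{H_m}$ misses $d_j^{-1}(Q\setminus H_{-m})$, then $s^{N_{ij}}d_jwc_i$ maps $\overline{H_m}$ into $H_{m+1}$. It therefore skewers, and so does its conjugate $B_{ij}w$.

These closed half-planes are bounded by leaves of one foliation, so they are disjoint whenever their ideal arcs are. Two families of $J$ disjoint arcs have at most $2J$ intersecting pairs, since in such a pair one arc contains the initial point of the other. Thus at most $2J$ of the $J^2$ elements $B_{ij}w$ lie in $\mathcal P(\psi)$. Lemma 2 applies again. ∎

## 4. A map on leaves

Assume $(*)$ in §§4–7. The translates of $\mathcal F^s(p_0)$ and $\mathcal F^u(p_0)$ are called *grid leaves*. They are regular, and dense in each foliation. The letters $\ell$ and $u$ denote stable and unstable grid leaves.

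**Proposition 4.** *After possibly reversing $\psi$, the element $a$ has a positive fixed point $z\in Q$ such that*
$$h\big(g\mathcal F^{s}(p_0)\big)=g\mathcal F^{s}(z),\qquad h\big(g\mathcal F^{u}(p_0)\big)=g\mathcal F^{u}(z)$$
*is well defined, and $h\ell$ meets $hu$ whenever $\ell$ meets $u$.*

*Proof.* **Step 1: the dynamics of $a$.** Since $a$ is simple, its tree in $Q$ is a path of regular points $z_i$, indexed by an interval of $\mathbb Z$. Two lozenges at one vertex lie in opposite quadrants. Let $e_i$ and $f_i$ be the leaves through $z_i$ that $a$ expands and contracts, respectively.

Consecutive $e_i$ belong to different foliations and share an endpoint. The same holds for the $f_i$, and $f_i$ separates $f_{i-1}$ from $f_{i+1}$. Hence *a leaf meets at most one $f_i$*. At an infinite end of the path, the $f_i$ therefore leave every compact set. So $e_i$ and $f_i$ converge to an ideal point $\omega_\pm$, which is not an endpoint of a leaf.

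Let $Y$ be the simplicial path with edges $i$ and vertices $i\pm\frac12$. Denote the endpoints of $e_i$ by $\alpha_{i\pm1/2}$. The endpoints of the $f_i$ and their limits cut the circle into open arcs $V_t\ni\alpha_t$. By (F6), $a^n\to\alpha_t$ uniformly on compact subsets of $V_t$. We also have:

**(4.1)** A leaf with an endpoint sufficiently close to $\alpha_t$ has all its endpoints close to $\{\alpha_{t'}:|t'-t|\le1\}$.

To see this, fix one foliation. If it contains an $e_i$ ending at $\alpha_t$, take regular leaves crossing $f_i$ on the two sides of $z_i$. Their high iterates trap the given leaf near $e_i$. Otherwise $t$ is an end of $Y$. A regular leaf crossing the half-leaf that ends at $\alpha_t$ then has both endpoints in $V_t$. Its iterates cut off arbitrarily small neighbourhoods of $\alpha_t$.

**Step 2: maps of $Y$.** Let $w\in S$. If $wp_0=p_0$, then $w$ commutes with $a$ and permutes the $\alpha_t$. Otherwise $waw^{-1}\not\sim a$ by (F1), so no $we_i$ shares an endpoint with an $f_j$. In both cases we can define $\bar w(t)$ by $w\alpha_t\in V_{\bar w(t)}$.

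The map $\bar w$ is simplicial. It sends edge $i$ onto edge $j$ if $we_i$ crosses $f_j$. It collapses edge $i$ if there is no such $j$.

The crossing relation is a partial bijection. It preserves parity, and its range is an interval. Its domain is also an interval, by the same argument applied to $w^{-1}$ and $a^{-1}$. Thus $\bar w$ is an isometry on one subpath and is constant on each side of it.

For each $t$ we have $\overline{w_1a^nw_2}(t)=\bar w_1\bar w_2(t)$ for large $n$. So any composition $\phi$ of the maps $\bar w$ agrees, on any given finite set, with a single $\bar w$.

**Step 3: every such $\phi$ has an invariant edge.** Suppose it has none.

Assume first that $\phi$ fixes a vertex $t$. By parity it collapses the edges at $t$. Choose $w\in S$ with $w\alpha_{t'}\in V_t$ whenever $|t'-t|\le 1$. Let $e_i$ end at $\alpha_t$. One of the two closed ideal arcs bounded by $e_i$ is mapped by $w$ into $V_t$. Enlarge that arc slightly to the arc $A$ of a half-plane $H$ bounded by a leaf near $e_i$. Then $\alpha_t\in\operatorname{int}A$ and $wA\subset V_t$.

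For large $n$, the element $g=a^nw$ maps $A$ into a tiny neighbourhood of $\alpha_t$. It also maps a fixed neighbourhood of $\{\alpha_{t'}:|t'-t|\le1\}$ into $\operatorname{int}A$. A leaf meeting both $g\partial H$ and $g^{-1}\partial H$ would have one endpoint in $gA$ and another outside $g^{-1}\operatorname{int}A$. This contradicts (4.1). So $g^2\in S$ skewers, contrary to $(*)$.

Assume instead that $\phi$ fixes no vertex, say $\phi(t)>t$ for all $t$. The difference $\phi(t)-t$ is nonincreasing, so $\phi^3$ is eventually a translation by some $d\ge3$. Choose $w\in S$ and $i$ such that $\bar w$ translates the edges $i$ and $i+1$ by $d$. Then $w$ maps the side of $e_i$ containing $e_{i+1}$ into itself. The leaves $e_i$ and $we_i$ are separated by both $f_{i+1}$ and $f_{i+2}$, so no leaf meets both. Again $w$ skewers.

**Step 4: a common invariant edge.** By Step 3, the isometric part of $\bar w$ is the identity or the reflection in an edge. Its set $D(w)$ of invariant edges is a nonempty interval.

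These intervals meet pairwise. Indeed, let $i$ be invariant under $\bar w\bar w'$ and put $j=\bar w'(i)$. If $j=i$, then $i\in D(w)\cap D(w')$. Otherwise both maps are reflections in the edge $(i+j)/2$.

Hence the $D(w)$ have a common element, unless they are all unbounded in one direction. In that case $S$, and so $G$, fixes $\omega_+$ or $\omega_-$. Then $\psi$ is skew by (F6). In a skew plane every leaf meets some $f_j$, so no edge collapses and every $\bar w$ is the identity. A common invariant edge $i$ therefore always exists.

**Step 5.** Put $z=z_i$, and reverse $\psi$ if necessary so that $e_i$ is stable. Then $w\mathcal F^s(z)$ meets $\mathcal F^u(z)$ for all $w\in S$. By (2.1), the same holds for every $g$ such that $g\mathcal F^s(p_0)$ meets $\mathcal F^u(p_0)$. If $g$ fixes $p_0$, this and (F1) give $gz=z$. So $h$ is well defined and preserves crossings. ∎

The leaves $\ell$ and $h\ell$ have commensurable stabilizers, so $h$ is finite-to-one. Every statement below also holds with stable and unstable exchanged, by reversing both flows.

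## 5. Periodic points and Theorem A

**Lemma 5.** *Let $g\ne1$ fix $p\in P$ and preserve a scalloped region $U\subset Q$. At most two quadrants at $p$ contain a point $\ell\cap u$ with $h\ell\cap hu\in U$.*

*Proof.* Let $Z\cong\mathbb Z^2$ be the subgroup in (F4). It contains a power of $g$, so it acts on the tree of $g$ in $P$. It preserves signs and fixes no vertex, so it preserves a bi-infinite path. Let $\mathcal C$ be the union of the open lozenges of this path and their corners. It is contractible and meets at most two quadrants at $p$. We show that $h\ell\cap hu\in U$ forces $\ell\cap u\in\mathcal C$.

A section of the flow-line bundle over $U/Z$ lifts to a properly embedded $Z$-invariant plane $\Pi\subset\widetilde M$. Each $\psi$-orbit in $U$ crosses $\Pi$ exactly once. Since $\mathcal C$ is contractible, there is also a $Z$-equivariant map $\Pi'$ from $\mathbb R^2$ into the union of the $\varphi$-orbits in $\mathcal C$. The maps $\Pi$ and $\Pi'$ are equivariantly homotopic.

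The $\varphi$-orbit $\ell\cap u$ and the $\psi$-orbit $h\ell\cap hu$ can be parametrized to stay a bounded distance apart. Indeed, their forward ends follow the positive powers of one conjugate of $a$, and their backward ends follow the negative powers of another.

The distance from these ends to $\Pi$ tends to infinity. Otherwise one of these conjugates would have a nontrivial power in $Z$. That power would preserve a leaf meeting $U$, and hence a boundary leaf of $U$. This contradicts simplicity.

The orbit $\ell\cap u$ therefore has odd intersection number with $\Pi'$, so it lies in $\mathcal C$. ∎

**Lemma 6.** *Let $p\in P$ be a positive fixed point of $g$. Let $\ell,u$ meet adjacent half-leaves at $p$.*

1. *Alternative (1) of Lemma 1 holds for $h\ell,hu$. Call the resulting fixed point $q(\ell,u)$.*
2. *For fixed $u$, only finitely many points $q(\ell,u)$ occur.*

*Proof.* We may take $g$ pure on $P$. Then $g^n\ell$ meets $u$ for large $n$, so Lemma 1 applies to $h\ell,hu$.

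Suppose alternative (2) holds for one pair. Then $g$ has no fixed point in $Q$, so it holds for every pair. The region $U$ is determined by either leaf of the pair. Changing one leaf at a time, we obtain the same $U$ in all quadrants at $p$. This contradicts Lemma 5 and proves (1).

Suppose (2) fails, with infinitely many $q(\ell,u)$ arising from leaves $\ell$ that meet one half-leaf $r$. By (F3) and (F4), $hu$ crosses a bi-infinite line of $g$-lozenges filling a scalloped region $U$. All the points $\mathcal F^s(q(\ell,u))\cap hu$ lie in $U$. So both quadrants adjacent to the half-leaf met by $u$ contain points as in Lemma 5.

Let $u'$ meet the other stable half-leaf adjacent to $r$. Then $hu'$ meets leaves $g^nh\ell$ that cross lozenges far apart in the line. No single boundary leaf of $U$ meets two such leaves, so $hu'$ meets $U$. This gives a third quadrant, contradicting Lemma 5. ∎

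**Proof of Theorem A.** Proposition 3 gives $(*)$. Lemma 6 and (F2) give $\mathcal P(\varphi)\subset\mathcal P(\psi)$.

It remains to show that $(*)$ makes $\psi$ transitive. Otherwise there is a nonempty closed incompressible transverse surface dividing $M$ into an attracting part and a repelling part [Br, Mo, BBM]. Periodic and homoclinic orbits miss this surface. By Proposition 4, the orbits $z$ and $wz$, for $w\in S$, lie in one component of the complement of its lifts. Thus $G=\langle S\rangle$ preserves that component. This is impossible: each lifted plane has points arbitrarily far away on both sides, whereas a $G$-orbit is coarsely dense in $\widetilde M$. ∎

## 6. One-sided limits

Let $\sigma\times\tau$ be a product region in $P$. Let $I(\sigma)$ be the set of stable leaves of $Q$ that separate two leaves $h\ell$ with $\ell\in\sigma$. For any $u\in\tau$, intersection with $hu$ identifies $I(\sigma)$ with a nonempty open arc. Define $J(\tau)$ similarly. By Proposition 4, $I(\sigma)\times J(\tau)$ is a product region. Write $I(R)=I(\sigma(R))$.

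The *limit leaves* of an end of $I(\sigma)$ are the leaves on which $I(\sigma)$ accumulates at that end. They are pairwise non-separated, so their nontrivial stabilizers are commensurable.

**Lemma 7.** *Let $(R_n)$ be a path whose rectangles all contain $x$. If the $I(R_n)$ share an end for all large $n$, then some $g\neq1$ preserves both $\mathcal F^s(x)$ and a limit leaf of that end. If they share an end for all $n\le0$, the same holds for $\mathcal F^u(x)$.*

*Proof.* We first prove a claim. Suppose there is a path from $R$ to $gR$, and $g$ carries an end of $I(R)$ to itself. Then a power of $g$ preserves a limit leaf of that end.

Take $g$ pure in both planes, with fixed point $p\in R$. Fix $u\in\tau(R)$ not through $p$. If the end is at $h\mathcal F^s(p)$, the claim holds. Otherwise, by Lemma 6(2), the end is approached or attained by leaves $h\ell$ that all cross one unstable half-leaf $\rho$ at one fixed point $q$.

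If the crossing points converge, their limit is $g$-invariant. It is then $q$, and $\mathcal F^s(q)$ is a limit leaf. If they escape along $\rho$, then for one such $\ell$ the leaves $g^{-n}h\ell$ meet $hu$ and tend to the given end. Lemma 1, applied to $g^{-1}$, provides an invariant limit leaf. This proves the claim.

Now suppose an end is shared for all large $n$. For some $m$ and infinitely many $n>m$, we have $R_n=g_nR_m$ with $g_n$ carrying the end to itself. By the claim the $g_n$ are commensurable. Each has a fixed point in $\sigma(R_n)\times\tau(R_m)\subset R_m$. By (F1) these points coincide, so they lie on $\mathcal F^s(x)$. The argument for $n\le0$ is the same, with fixed points in $\sigma(R_m)\times\tau(R_n)$. ∎

**Lemma 8.** *Every non-periodic $x\in P$ has a rectangular neighbourhood $\sigma\times\tau$ such that the closure of $I(\sigma)\times J(\tau)$ is a rectangle.*

*Proof.* For each of the four quadrants at $x$, choose a bi-infinite path $(R_n)$ whose rectangles contain the germ of that quadrant. If all the $I(R_n)$ shared an end, Lemma 7 would make both leaves through $x$ invariant under a common element. Then $x$ would be periodic. So $I(R_n)$ is relatively compact in $I(R_{-n})$ for large $n$. The symmetric statement holds for $J$.

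Combining the four paths, we find intervals $\sigma',\tau'$ such that, for every small neighbourhood $\sigma\times\tau$ of $x$:

- $\sigma'\times\tau$ and $\sigma\times\tau'$ are rectangles;
- $I(\sigma)$ has compact closure $\bar I$ in $I(\sigma')$, and $J(\tau)$ has compact closure $\bar J$ in $J(\tau')$.

So every leaf of $\bar I$ meets every leaf of $\bar J$, except that an extreme leaf $m$ of $\bar I$ may make a perfect fit with an extreme leaf $m'$ of $\bar J$.

Suppose this happens at one corner for arbitrarily small neighbourhoods. Then $m$ and $m'$ do not change as the neighbourhood shrinks, since moving either inward would make them meet. Thus the end at $m$ is shared along the forward half of one of our paths. The end at $m'$ is shared along the backward half of one of them. By Lemma 7 and (F6), $\mathcal F^s(x)$ and $\mathcal F^u(x)$ are invariant under commensurable elements. This makes $x$ periodic, a contradiction. ∎

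For non-periodic $y$, let $C(y)=\bigcap\overline{I(\sigma)}$, the intersection being over small neighbourhoods as in Lemma 8. This is the compact interval of stable leaves spanned by the cluster values of $h$ at $\mathcal F^s(y)$.

**Proposition 9.** *Let $p\in P$ be a positive fixed point of $g$, with $g$ pure in both planes. Let $A$ be a quadrant at $p$, and $r$ the unstable half-leaf bounding $A$.*

1. *For $\ell,u$ meeting the sides of $A$, the point $q_A=q(\ell,u)$ does not depend on $\ell,u$. For $y\in r$, every leaf of $C(y)$ meets $\mathcal F^u(q_A)$. As $\ell\cap r\to p$, we have $h\ell\cap\mathcal F^u(q_A)\to q_A$.*
2. *If $y\in r$ lies on a stable half-leaf at a periodic point, between quadrants $B$ and $B'$, then $h$ has one-sided limits $\mathcal F^s(q_B)$ and $\mathcal F^s(q_{B'})$ at $y$.*
3. *If $y\in r$ and $\mathcal F^s(y)$ is not periodic, then $C(y)$ is a single non-periodic leaf.*

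*Proof.* (1) Each $y\in r$ is non-periodic, so it has a neighbourhood $\sigma\times\tau$ as in Lemma 8. Fix $u$. For large $n$ we have $g^{-n}u\in\tau$, so a subsequence of $g^{-n}hu$ converges to a leaf $\mu\in\bar J$. By Lemma 1, $\mu=\mathcal F^u(q(\ell,u))$ for every $\ell\in\sigma$.

Thus $q(\ell,u)$ is locally constant along $r$, hence constant. By symmetry it is also independent of $u$. Moreover, $\mu$ meets all of $\bar I$. So $h$ maps a compact fundamental domain of $r$ to a bounded subset of $\mathcal F^u(q_A)$. Equivariance gives the limit.

(2) Apply (1) at the other periodic point.

(3) Periodic leaves are dense, so it suffices to show that $C(y)$ contains none. Suppose it contains $\lambda=\mathcal F^s(q)$ with $q$ periodic.

The forward $\varphi$-orbit of $y$ is not asymptotic to a periodic orbit. If it accumulates on one, it also accumulates on other points of that orbit's unstable leaf. So it accumulates at a non-periodic point $y_*$. Take a neighbourhood $\sigma_*\times\tau_*$ of $y_*$ as in Lemma 8, with corresponding rectangle $K\subset Q$.

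The returns give distinct $g_n\in G$ with $g_n^{-1}y\to y_*$. By hyperbolicity, $g_n\sigma_*$ shrinks to $\mathcal F^s(y)$. Also $g_n\tau_*$ eventually contains the unstable leaves through any given compact arc of $\mathcal F^s(y)$.

Choose $u,u'$ near $y$ with $hu\neq hu'$. The arc of $\lambda$ between $hu$ and $hu'$ lies in $g_nK$ for large $n$. Lift $K$ to a compact transversal $\widetilde K\subset\widetilde M$. The $\psi$-orbit $\lambda\cap hu$ meets $g_n\widetilde K$ at times $t_n$ with $|t_n|\to\infty$. The backward flow stretches the stable arc without bound, so $t_n\to+\infty$.

This orbit is forward asymptotic to the orbit $q$, so $g_n^{-1}q$ stays bounded in $Q$. By discreteness it is constant along a subsequence.

Fix a large $m$ in that subsequence. For $n\gg m$ in it, the elements $g_ng_m^{-1}$ fix $q$, so they are commensurable. Each has a fixed point in $g_n\sigma_*\times g_m\tau_*$. By (F1) these points coincide, and so they lie on $\mathcal F^s(y)$. This is a contradiction. ∎

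So along $r$ the map $h$ has one-sided limits everywhere, and $C(y)$ is the interval between them. Call $C(y)$ a *jump* if it is nondegenerate. As for any function with one-sided limits, the union of the $C(y)$ over an arc is connected. A compact arc carries only finitely many jumps exceeding a given size.

## 7. Jumps and Theorem B

Assume $\mathcal P(\varphi)\subset\mathcal P(\psi)$. Then $(*)$ holds, and $\psi$ is transitive by §5.

Let $p,g$ be as in Proposition 9. Let the unstable half-leaf $r$ lie between quadrants $A,A'$ with $q_A\ne q_{A'}$. For $y\in r$, the leaves of $C(y)$ meet both $\mathcal F^u(q_A)$ and $\mathcal F^u(q_{A'})$. By (F3), a line $\Lambda(r)$ joins $q_A$ to $q_{A'}$, and its lozenges have a common stable range $E(r)$. The element $g$ acts on $E(r)$ as a translation. Therefore:

**(7.1)** The map induced by $h$ from $r$ to $E(r)$ is proper, and the intervals $C(y)$, $y\in r$, cover $E(r)$.

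Define $\Lambda(r')$ symmetrically for stable half-leaves $r'$. Take the line to be empty if the two fixed points agree. By Proposition 9 and (F3):

**(7.2)** Suppose $y$ lies on an unstable half-leaf at a periodic point and $C(y)$ contains a periodic leaf $\lambda$. Then $y$ lies on a stable half-leaf $r'$ at a fixed point of some $k$, pure in both planes. Either $\lambda$ is $k$-invariant, or it lies in the stable range of a lozenge of $\Lambda(r')$. In the second case it is interior to $C(y)$.

**Lemma 10.** *Let an unstable leaf $\mu$ cross a finite line $\Lambda$ and a lozenge $L'$ with periodic corners. Suppose the stable range of $L'$ contains the leaf $\lambda$ of a side shared by two lozenges of $\Lambda$. Then it contains the leaves of all stable sides of $\Lambda$.*

*Proof.* Let $\rho\subset\lambda$ be the shared side. One unstable side of $L'$ meets $\rho$ beyond $\mu$, as seen from the corner of $\rho$. In its unbounded direction, this side crosses one of the two lozenges, say $L_+$, and reaches its far stable leaf $\lambda_+$. So $\lambda_+$ lies in the range of $L'$.

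The other unstable side of $L'$ then meets $\lambda$ and $\lambda_+$. By (F3) it crosses $L_+$, and hence meets $\rho$. It is unbounded in the opposite direction, so it crosses the other lozenge as well. Induct along $\Lambda$. ∎

**Lemma 11.** *For distinct unstable half-leaves $r,\tilde r$ at $p$, the lines $\Lambda(r)$ and $\Lambda(\tilde r)$ share no lozenge.*

*Proof.* Suppose they do, so that $E(r)=E(\tilde r)=E$. We first find $y\in r$ and $\tilde y\in\tilde r$ whose stable leaves are invariant under a common $k\ne1$.

If neither half-leaf has a jump, apply (7.1) and (7.2) to any periodic leaf in $E$.

Otherwise give $E$ a $g$-invariant length, and choose a longest jump among both half-leaves. Say it is $C(y)$ with $y\in r$. It spans a line of an even number of lozenges, invariant under some $k$ that preserves $\mathcal F^s(y)$. Let $\lambda$ be the leaf of a shared side of this line. By (7.1), $\lambda\in C(\tilde y)$ for some $\tilde y\in\tilde r$.

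The second alternative of (7.2) cannot hold for $\tilde y$, because Lemma 10 would make $C(\tilde y)$ strictly longer than $C(y)$. So $\mathcal F^s(\tilde y)$ is invariant under a power of $k$, as required.

Take $k$ pure. Since $y$ is not periodic, $k\not\sim g$. By (F3), $p$ lies in a $k$-invariant lozenge $L=\sigma\times\tau$.

Let $A,A'$ be the quadrants adjacent to $r$, and choose $u,u'\in\tau$ meeting their stable sides. As $\ell\cap r\to p$, the leaves $h\ell$ converge along $hu$ to $\mathcal F^s(q_A)$. Along $hu'$ they converge to the different leaf $\mathcal F^s(q_{A'})$. So they tend to an end of $I(\sigma)$, which has $\mathcal F^s(q_A)$ as a limit leaf.

The element $k^2$ preserves this end, so $k^2gk^{-2}\sim g$ by (F4). Both $p$ and $k^2p$ lie in $L$, so (F1) gives $k^2p=p$. This contradicts $k\not\sim g$. ∎

**Lemma 12.** *Suppose the points $q_A$ at $p$ are not all equal. Then $g$ fixes a surrounded point $c\in Q$. If $p$ is regular, each $q_A$ is joined to $c$ by a single lozenge $L_A$, and the line of the half-leaf between $A$ and $A'$ consists of the two lozenges $L_A,L_{A'}$.*

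*Proof.* Going around $p$, the lines of its half-leaves form a closed walk in the tree of $g$ in $Q$. Such a walk uses each edge an even number of times. By Lemma 11 and its symmetric version, each used lozenge lies in exactly two lines. One comes from a stable half-leaf and one from an unstable half-leaf.

The lines end at positive vertices, so the walk passes through a negative vertex $c$. Take a used lozenge at $c$. Its two lines continue past $c$ into the two neighbouring quadrants. Repeating this, every quadrant at $c$ contains a used lozenge. So $c$ is surrounded, and at least four lines pass through it.

If $p$ is regular, there are only four lines, and all pass through $c$. A second negative vertex would also lie on all four. So would the edges between it and $c$, which is impossible. Hence every line has length two. ∎

**Lemma 13.** *Suppose $\varphi$ is Anosov and the $q_A$ at $p$ are not all equal. Then every quadrant $A$ contains a lozenge with corner $p$.*

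*Proof.* Let $r,r'$ be the unstable and stable sides of $A$. Fix $u$ meeting $r'$, and let $u^+$ be its ray into $A$. We claim that every stable leaf meeting $r$ meets $u$. Given the claim, Lemma 1 for $g^{-1}$ shows that $u^+$ meets a second $g$-invariant leaf. Then (F3) provides the lozenge.

Suppose the claim fails. There are no singular points, so there is a first $y_\infty\in r$ whose stable leaf misses $u$.

The stable leaves before $y_\infty$ do not sweep out all of $u^+$. Indeed, the $h$-images of the grid leaves among them cross $hu$ in the bounded arc $hu\cap L_A$. By equivariance under the stabilizer of $u$, the images of the grid leaves meeting $u^+$ are unbounded in $hu$.

These stable leaves therefore converge to a leaf $m$ that meets $u$ and is non-separated from $\mathcal F^s(y_\infty)$. By (F4), some $k$ has positive fixed points on both leaves. The unstable leaf of a negative fixed point of $k$ separates them. That leaf crosses $\mathcal F^s(y)$ between $r$ and $u$ for $y$ just before $y_\infty$. So it meets $r'$.

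Apply Proposition 9(2) along $r$ and along $r'$. The stable range of $L_A$ contains the stable leaf of a positive fixed point of $k$. Its unstable range contains the unstable leaf of a negative one. These two leaves meet, contradicting (F1). ∎

**Proof of Theorem B.** Suppose $k\in\mathcal P(\psi)\setminus\mathcal P(\varphi)$, and let $\lambda$ be a $k$-invariant stable leaf of $Q$. Along an unstable half-leaf at $p_0$, the $C(y)$ cover a nondegenerate interval. Since $\psi$ is transitive, we may conjugate $k$ so that $\lambda$ lies in one of them.

By (F2), the first alternative of (7.2) never holds for $\lambda$. So some line is nonempty, and Lemma 12 gives a surrounded orbit. This proves the theorem when $\psi$ has no surrounded orbit.

Now let $\varphi$ be Anosov. By (7.2) and Lemma 12, $\lambda\in E(r)$ for some unstable half-leaf $r$ at a periodic point. Put
$$W=\{y\in r:\lambda\in C(y)\}.$$
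By (7.1), $W$ is nonempty and relatively compact in $r$. It is finite: at an accumulation point $\lambda$ would be a one-sided limit of $h$, which (7.2) excludes. Choose $y\in W$ with $C(y)$ minimal under inclusion.

By Lemma 12, $C(y)$ spans two lozenges. One of them, $L_B$, has $\lambda$ in its stable range $E'$. Here $B$ is a quadrant at the periodic point of $\mathcal F^s(y)$, and $y$ lies on its stable side.

By Lemma 13, $B$ contains a lozenge with that corner. The leaf $\mathcal F^u(y)$ crosses it in an open arc $\beta$ starting at $y$. Apply (7.1) to the unstable side of $B$. It shows that $h$ maps the grid leaves through $\beta$ into $E'$, taking values on both sides of $\lambda$.

Since $E'$ is relatively compact in $E(r)$, properness gives $\beta\subset r$. Hence some $y'\in\beta$ has
$$\lambda\in C(y')\subset\overline{E'}\subsetneq C(y).$$
This contradicts minimality. ∎

## 8. Proof of Theorem C

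We use the model flows of Barbot and Fenley [BF13, BF15]. Let a bipartite graph $X$, with even valences at least four, be a spine of a compact oriented surface $\Sigma$. Suppose the boundary circles are labelled incoming and outgoing so that each edge borders one of each.

Their construction gives a flow on $\Sigma\times S^1$, transverse to the boundary. Over a vertex of valence $2n$ lies a fibre that is an $n$-prong periodic orbit. Over each edge lies a block. Every orbit not asymptotic to a vertex fibre crosses a block. It enters at $(x,y)\in(-\frac\pi2,\frac\pi2)\times S^1$ and leaves at $(x,y+\kappa f(x))$. Here $f$ is a diffeomorphism onto $\mathbb R$ with derivative bounded away from zero. If the outgoing tori are glued to the incoming ones by linear maps that do not match fibres, the resulting flow is pseudo-Anosov for large $\kappa$.

We use gluings that exchange the fibre with the boundary circle of $\Sigma$. Call the lifts of the glued tori *walls*. A *chain* is a bi-infinite sequence of lifted blocks in which the exit wall of each block is the entry wall of the next. An orbit follows a given chain exactly when its coordinates satisfy equations
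$$\kappa f(x_n)=\theta_n(x_{n-1},x_{n+1}),$$
where the $\theta_n$ are affine with uniformly bounded linear parts.

For large $\kappa$, the map $(x_n)\mapsto(f^{-1}(\theta_n/\kappa))$ is a contraction of $[-\frac\pi2,\frac\pi2]^{\mathbb Z}$. So each chain carries a unique orbit, which depends continuously on the chain. This has two consequences.

- The free homotopy data consist of the conjugates of nontrivial powers of the fibre, together with the elements that translate a chain. The walls of such a chain form the element's axis in the Bass–Serre tree.
- The flow is transitive if the directed graph with tori as vertices and blocks as edges is strongly connected. Indeed, the orbits that follow chains are dense, and some chain contains a translate of every finite piece of every chain.

Let $X$ be the $4\times4$ square grid on a torus, and let $\Sigma$ be the torus with one disc removed from each face. Index the faces by $(i,j)\in(\mathbb Z/4)^2$. Declare a face incoming if $i+j$ is even. Glue the outgoing torus $(i,j)$ to the incoming torus $(i+1,j)$. All valences are four, so the resulting flow $\psi$ is Anosov.

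Let $v$ be the vertex common to the faces $(0,0),(1,0),(0,1),(1,1)$. Collapse the four edges at $v$ to a point. This gives another bipartite spine $X'$ of $\Sigma$, with one vertex of valence $12$ and all others of valence $4$. Gluing in the same isotopy classes gives a flow $\varphi$ on the same manifold, with the same cooriented walls. It has exactly one singular orbit, a 6-prong.

Both flows are transitive, because both directed graphs contain the following cycle through all the incoming tori:
$$(0,0)\to(1,3)\to(2,0)\to(3,3)\to(0,2)\to(1,1)\to(2,2)\to(3,1)\to(0,0).$$

Each lifted edge of $X'$ is a lifted edge of $X$ and joins the same two walls. Hence $\mathcal P(\varphi)\subset\mathcal P(\psi)$.

Finally, some periodic orbit of $\psi$ crosses the block of a collapsed edge. Its axis contains consecutive walls over two faces that share no edge of $X'$. Its class is therefore not in $\mathcal P(\varphi)$. ∎

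## References

- [AT] I. Agol, C. C. Tsang, *Dynamics of veering triangulations: infinitesimal components of their flow graphs and applications*, Algebr. Geom. Topol. 24 (2024).
- [BaF] T. Barthelmé, S. Fenley, *Counting periodic orbits of Anosov flows in free homotopy classes*, Comment. Math. Helv. 92 (2017).
- [BBM] T. Barthelmé, C. Bonatti, K. Mann, *Non-transitive pseudo-Anosov flows*, arXiv:2411.03586.
- [BC] J. Bowden, V. Colin, *On the finiteness of Anosov flows on 3-manifolds via contact geometry*, arXiv:2609.03700.
- [BF13] T. Barbot, S. Fenley, *Pseudo-Anosov flows in toroidal manifolds*, Geom. Topol. 17 (2013).
- [BF15] T. Barbot, S. Fenley, *Classification and rigidity of totally periodic pseudo-Anosov flows in graph manifolds*, Ergodic Theory Dynam. Systems 35 (2015).
- [BFeM] T. Barthelmé, S. Fenley, K. Mann, *Anosov flows with the same periodic orbits*, arXiv:2308.02098.
- [BFM] T. Barthelmé, S. Frankel, K. Mann, *Orbit equivalences of pseudo-Anosov flows*, arXiv:2211.10505.
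- [BM24] T. Barthelmé, K. Mann, *Orbit equivalences of ℝ-covered Anosov flows and hyperbolic-like actions on the line*, Geom. Topol. 28 (2024).
- [BM25] T. Barthelmé, K. Mann, *Pseudo-Anosov flows: a plane approach*, arXiv:2509.15375.
- [BMPZ] T. Barthelmé, K. Mann, N. Paulet, A. Zalloum, *Pseudo-Anosov flows and the geometry of Anosov-like group actions*, arXiv:2605.12837.
- [Bo] R. Bowen, *Symbolic dynamics for hyperbolic flows*, Amer. J. Math. 95 (1973).
- [BP] T. Barthelmé, N. Paulet, *Uniqueness of gluings and virtual finiteness of pseudo-Anosov flows on graph manifolds*, arXiv:2608.13526.
- [Br] M. Brunella, *Separating the basic sets of a nontransitive Anosov flow*, Bull. London Math. Soc. 25 (1993).
- [DM] C. Dilsavor, J. Marshall Reber, *A positive proportion Livshits theorem*, Proc. Amer. Math. Soc. 152 (2024).
- [Fe98] S. Fenley, *The structure of branching in Anosov flows of 3-manifolds*, Comment. Math. Helv. 73 (1998).
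- [Fe99] S. Fenley, *Foliations with good geometry*, J. Amer. Math. Soc. 12 (1999).
- [Fe12] S. Fenley, *Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry*, Geom. Topol. 16 (2012).
- [FP] S. Fenley, R. Potrie, *Ergodicity of partially hyperbolic diffeomorphisms in hyperbolic 3-manifolds* (2019 version, as cited in [BFM]).
- [GL] D. Gabai, L. Q. Li, *Finiteness of Anosov and pseudo-Anosov flows on hyperbolic 3-manifolds*, arXiv:2610.24190.
- [Ia] I. Iakovoglou, *Markovian families for pseudo-Anosov flows*, arXiv:2509.19530.
- [JZ] M. Jézéquel, J. Zung, *Zeta functions and the Fried conjecture for smooth pseudo-Anosov flows*, arXiv:2409.17014.
- [LMT] M. Landry, Y. Minsky, S. Taylor, *Simultaneous universal circles*, arXiv:2412.06986.
- [Mo] L. Mosher, *Dynamical systems and the homology norm of a 3-manifold, I*, Duke Math. J. 65 (1992).
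- [PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).
- [PS] R. Phillips, P. Sarnak, *Geodesics in homology classes*, Duke Math. J. 55 (1987).
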